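\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cgen}[1]{\overline{\langle #1\rangle}}
\newcommand{\tw}[1]{{}^{#1}\GG}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{thm}{Theorem}[section]
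\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[Fusion systems of finite groups of Lie type]
{An algebraic proof of the equivalences between fusion systems of finite
groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broto, M\o ller, and Oliver showed that the $p$-fusion system of a finite
group of Lie type $\GG(q)$, for $q$ prime to $p$, depends only on $\GG$ and
on the closure of $\gen{q}$ in $\Z_p^\times$, and they proved similar
results for twisted groups. They worked with $p$-completed classifying
spaces. We prove their theorem without homotopy theory, using only classical
facts about finite groups and reductive groups.
\end{abstract}

\maketitle

The fusion system $\calf_p(G)$ of a finite group $G$ records its
$p$-subgroups, together with the homomorphisms between them which come from
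conjugation. We write $\calf_p(G)\simeq\calf_p(G')$ if some isomorphism
$S\to S'$ of Sylow $p$-subgroups is \emph{fusion preserving}: it matches the
isomorphisms between subgroups of $S$ induced by $G$ with those between
subgroups of $S'$ induced by $G'$. By Sylow's theorems, such an isomorphism
extends to an isotypical equivalence of the two categories, that is, one
compatible with their forgetful functors to groups.

Our purpose is to give an elementary proof of the following theorem of
Broto, M\o ller, and Oliver \cite[Theorem A]{BMO}. In it, $\tw{\tau}(q)$ is
the group of fixed points of $\tau\psi^q$ on $\GG(\Fbar_q)$, where $\psi^q$
is the field automorphism, and all closures are taken in $\Z_p^\times$.

\begin{Th}\label{ThA}
Let $\GG$ be a connected reductive group scheme over $\Z$, let $p$ be a
prime, and let $q$ and $q'$ be prime powers not divisible by $p$.
\begin{enumerate}
\item If $\cgen{q}=\cgen{q'}$, then $\calf_p(\GG(q))\simeq\calf_p(\GG(q'))$.
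\item If $\cgen{q}=\cgen{q'}$, $\GG$ has type $A_n$, $D_n$, or $E_6$, and
$\tau$ is a graph automorphism, then
$\calf_p(\tw{\tau}(q))\simeq\calf_p(\tw{\tau}(q'))$.
\item If some element of the Weyl group inverts the maximal torus, then
\textup{(a)} and \textup{(b)} hold under the weaker assumption
$\cgen{-1,q}=\cgen{-1,q'}$.
\item If $\cgen{-q}=\cgen{q'}$, $\GG$ has type $A_n$, $D_n$ with $n$ odd, or
$E_6$, and $\tau$ is a graph automorphism of order two, then
$\calf_p(\tw{\tau}(q))\simeq\calf_p(\GG(q'))$.
\end{enumerate}
\end{Th}

\noindent The type of $\GG$ enters only through the two properties of $\tau$
on which \cite[Propositions 3.2 and 3.3]{BMO} are based. In (b) and (c),
$\tau$ has finite order and is conjugate in $\Aut(\GG)$ to each generator of
$\gen{\tau}$. In (d), $\tau$ inverts a maximal torus, up to an inner
automorphism. These hold for all semisimple groups of the types listed, and
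for reductive groups such as $GL_n$ with its usual graph automorphism.

The proof in \cite{BMO} rests on three deep results in homotopy theory:
Friedlander's description of $B\GG(q)^\wedge_p$ by \'etale homotopy, the
classification by Jackowski, McClure, and Oliver of the self equivalences of
$B\GG(\C)^\wedge_p$, and Mislin's description of the maps from the
classifying space of a $p$-group to $BG^\wedge_p$. The question of an
algebraic proof is raised in \cite{BMO}, and answered there for many
classical groups by means of character theory. We are not aware of an
earlier algebraic proof in general.

In place of classifying spaces, we use a groupoid $\calc$ whose objects are
finite $p$-subgroups of $\GG(\Qbar)$, and whose morphisms are the connected
components of the varieties of conjugating elements. It is unchanged by
reduction modulo any prime $\ell\ne p$, and so by Lang's theorem,
$\calf_p(\GG(q))$ can be read off from the action on $\calc$ of a Frobenius
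element of $\Gal(\Qbar/\Q)$. The main point (Theorem \ref{t:cyclo}) is that
the Galois group acts on $\calc$ through its quotient $\Z_p^\times$. When
$p=2$, this comes down to the fact that $\Q(\sqrt2)$ is the only real
quadratic field unramified at all odd primes. When $p$ is odd, it is shown
by averaging a cocycle. Theorem \ref{ThA} then follows because two
permutations which generate the same group have the same fixed points.

Several of these ideas have precedents. The groupoid $\calc$ is a variant of
the linking systems of Broto, Levi, and Oliver \cite{BLO}. The use of Galois
automorphisms as Adams operations goes back to Sullivan \cite{Su}, and fixed
points of Adams operations on linking systems were studied by Gonz\'alez
\cite{Gz}. The comparison of characteristics in Section \ref{s:red} is
essentially known: see Larsen \cite[Theorem A.12]{GR} for conjugacy of
subgroups, and \cite[Appendix A]{DHKM} and \cite{BCT} for components of
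centralizers. We include a direct proof. The averaging at odd primes is a
form of Glauberman's norm argument \cite[Theorem A1.4]{Gl}, which Glauberman
and Lynd applied to linking systems \cite{GL}. The final change of generator
is a combinatorial analogue of \cite[Theorem 2.4]{BMO}. None of the results
mentioned in this paragraph is assumed below.

We define $\calc$ in Section \ref{s:cat}, reduce it modulo $\ell$ in Section
\ref{s:red}, and determine the Galois action on it in Section \ref{s:gal}.
Theorem \ref{ThA} is deduced in Section \ref{s:lie}.

\section{Component categories}\label{s:cat}

Throughout the paper, $p$ and $\GG$ are fixed. We take $\GG$ to be split.
(A reductive group scheme over $\Z$ is an inner form of a split one, and so
has the same fibers over finite fields.) Fix a pinning, with maximal torus
$\TT$, normalizer $\NN$, and Weyl group $W$. The finite group $\NN(\Z)$ maps
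onto $W$. It is generated by the $2$-torsion subgroup $\TT[2]=\TT(\Z)$ and
the images of
$\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ under the simple
root homomorphisms $SL_2\to\GG$.

Graph automorphisms are those which preserve the pinning. They commute with
the \emph{Chevalley involution} $\theta\in\Aut(\GG)$, which inverts $\TT$
and acts on each simple root $SL_2$ as inverse transpose. Thus $\theta$ is
the identity on $\NN(\Z)$. Let $\cala$ be the group generated by $\theta$
and the graph automorphisms.

We write $c_g(y)={}^gy=gyg^{-1}$. In this section, $K$ is an algebraically
closed field of characteristic different from $p$. For $P\le\GG(K)$, $C(P)$
denotes its centralizer in $\GG(K)$, and $C(P)^0$ the identity component.

\begin{defn}
Let $\calc(K)$ be the groupoid whose objects are the finite $p$-subgroups of
$\GG(K)$, with morphism sets
\[ \Mor(P,Q)=\{g\in\GG(K)\mid {}^gP=Q\}\big/C(P)^0, \]
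and with composition induced by multiplication. The class of $g$ is denoted
$[g]_P$ or $[g]$.
\end{defn}

A morphism $x=[g]_P$ induces an isomorphism of groups
$c_x=c_g\colon P\to Q$, and has a restriction $x|_{P_0}=[g]_{P_0}$ to each
$P_0\le P$. Since $\Mor(P,Q)$ is the set of connected components of a
variety, it is finite, and it does not change when $K$ is enlarged.

Let $M(K)\le\NN(K)$ be the product of the group of $p$-power torsion in
$\TT(K)$ with the image of $\NN(\Z)$. The next two lemmas are standard.

\begin{lemma}\label{l:basic}
Fix a finite $p$-subgroup $P\le\GG(K)$.
\begin{enumerate}
\item The component group $\pi_0(C(P))$ is a $p$-group.
\item Some conjugate of $P$ is contained in $M(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} We show that if $P$ acts on a linear algebraic group $H$ such
that $H^0$ is reductive and $\pi_0(H)$ is a $p$-group, then $H^P$ has the
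same two properties. By induction, we can assume that $|P|=p$, and also that
$H$ is connected. The action lifts to
$\widetilde H=H_{\mathrm{sc}}\times Z(H)^0$, where $H_{\mathrm{sc}}$ is the
simply connected cover of $[H,H]$. By Steinberg's theorem \cite[8.1]{St},
$(H_{\mathrm{sc}})^P$ is connected and reductive. The $p$-th power of a
fixed element of $Z(H)^0$ is its norm, and the norms form a connected group
of fixed elements. So $\widetilde H^P$ has both properties. Its image is
normal in $H^P$, with quotient contained in the finite $p$-group
$H^1(P;\ker(\widetilde H\to H))$.

\smallskip\noindent\textbf{(b)}
By the Borel--Serre theorem \cite[II.5.16]{SS}, $P$ normalizes a maximal
torus, so we can assume $P\le\NN(K)$. Set $T_0=\TT(K)\cap M(K)$. Then
$V=\TT(K)/T_0$ is uniquely $p$-divisible, and
$\NN(K)/T_0=V\rtimes(M(K)/T_0)$. Since $H^1(P;V)=0$, some element of
$\TT(K)$ conjugates $P$ into $M(K)$.
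\end{proof}

A \emph{Steinberg endomorphism} of a connected linear algebraic group is a
surjective endomorphism $F$ with finitely many fixed points. The
Lang--Steinberg theorem \cite[10.1]{St} says that $h\mapsto h^{-1}F(h)$ is
then surjective.

\begin{lemma}\label{l:lang}
Fix a Steinberg endomorphism $F$ of $\GG(K)$, with fixed subgroup $H$.
\begin{enumerate}
\item For each $g\in\GG(K)$, $c_gF$ is a Steinberg endomorphism whose fixed
subgroup is conjugate to $H$.
\item A morphism in $\calc(K)$ between subgroups of $H$ is fixed by $F$ if
and only if it is represented by an element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $g=hF(h)^{-1}$; then $c_gF=c_hFc_h^{-1}$. For (b), if $[g]_P$
is fixed, then $g^{-1}F(g)$ lies in $C(P)^0$, and so equals $h^{-1}F(h)$ for
some $h\in C(P)^0$. Thus $gh^{-1}\in H$ represents $[g]_P$. The converse is
clear.
\end{proof}

Now set $M=M(\Qbar)$. This is the union of the finite groups
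$M_n=\TT[p^n]\cdot\NN(\Z)$. Let $\calc$ and $\calc_n$ be the full
subcategories of $\calc(\Qbar)$ whose objects lie in $M$ and in $M_n$,
respectively. Thus $\calc_n$ is finite. The groups $\cala$ and
$\Gamma=\Gal(\Qbar/\Q)$ act on $\GG(\Qbar)$, and hence on each $M_n$ and
$\calc_n$. These two actions commute and respect restrictions, and that of
$\Gamma$ is continuous.

\section{Reduction modulo $\ell$}\label{s:red}

Fix a prime $\ell\ne p$ and an embedding $\Qbar\subseteq\Qbar_\ell$. Let $R$
be the ring of integers of $\Qbar_\ell$, with residue field $k=\Fbar_\ell$.
Then $M\le\GG(R)$. Also, $\GG(R)$ is the union of the profinite groups
$\GG(\calo)$, where $\calo$ runs through the rings of integers of finite
extensions of $\Q_\ell$. If $\F$ is the residue field of $\calo$, then
$\GG(\calo)\to\GG(\F)$ is onto by Hensel's lemma, and its kernel is a
pro-$\ell$ group.

Let $K$ be either of the fields $\Qbar_\ell$ and $k$, and let
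$\phi\colon\GG(R)\to\GG(K)$ be the natural map. It is injective on finite
$p$-subgroups, and sends the locally finite group $M$ onto $M(K)$. So by
Lemma \ref{l:basic}(b),
\begin{equation}\label{e:conj}
\text{each object of $\calc(K)$ is conjugate to $\phi(P)$ for some object
$P$ of $\calc$.}
\end{equation}

\begin{lemma}\label{l:integral}
Fix finite $p$-subgroups $P,Q\le\GG(R)$, and set $C=C_{\GG(R)}(P)$.
\begin{enumerate}
\item Each morphism $\phi(P)\to\phi(Q)$ in $\calc(K)$ has the form
$[\phi(g)]$, where $g\in\GG(R)$ and ${}^gP=Q$.
\item For $c\in C$, $\phi(c)\in C(\phi(P))^0$ if and only if for every $j$,
$c$ is a product of $p^j$-th powers of elements of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} In both cases, we take $\calo$ large enough that all given
elements are defined over its fraction field or its residue field. If $K=k$,
lift a representative of the morphism to $g\in\GG(\calo)$. Then ${}^gP$ and
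$Q$ are Sylow $p$-subgroups of the inverse image of $\phi(Q)$, and hence are
conjugate by an element of $\ker(\phi)$.

Now let $K=\Qbar_\ell$, and let $[h]\colon P\to Q$ be a morphism. By the
Cartan decomposition \cite[3.3.3]{Ti},
$h\in\GG(\calo)\lambda(\varpi)\GG(\calo)$, where $\lambda$ is a cocharacter
of $\TT$ and $\varpi$ is a uniformizer. After conjugating $P$ and $Q$ in
$\GG(\calo)$, we can assume $h=\lambda(\varpi)$. Then $P$ lies in the
profinite group
\[ J=\GG(\calo)\cap h^{-1}\GG(\calo)h. \]
This group contains $\mathbb{L}(\calo)$, where $\mathbb{L}$ is the Levi
subgroup which centralizes $\lambda$. Its image in $\GG(\F)$ lies in the
parabolic subgroup defined by $\lambda$. (Embed $\GG$ in $GL_d$ with
$\lambda(t)=\mathrm{diag}(t^{a_i})$. If $y$ and ${}^hy$ are both integral,
then $\varpi$ divides $y_{ij}$ whenever $a_i<a_j$.) That parabolic subgroup
is the semidirect product of an $\ell$-group with $\mathbb{L}(\F)$. Hence
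$\mathbb{L}(\calo)$ contains a Sylow $p$-subgroup of $J$, and
${}^yP\le\mathbb{L}(\calo)$ for some $y\in J$. In the factorization
\[ h=(hy^{-1}h^{-1}y)\cdot(y^{-1}hy), \]
the first factor lies in $\GG(\calo)$, and the second in
$y^{-1}\lambda(K^\times)y\le C(P)^0$.

\smallskip\noindent\textbf{(b)}
The condition is sufficient by Lemma \ref{l:basic}(a). Conversely, assume
$\phi(c)\in C(\phi(P))^0$. The closure of $\gen{c}$ in $\GG(\calo)$ is the
product of a finite $p$-group and a $p$-divisible group, so we can assume
that $c$ has $p$-power order. Then $\phi(c)$ is semisimple, and lies in a
torus of $C(\phi(P))$. Hence $\phi(c)=d^{p^j}$ for some $d\in C(\phi(P))$.

By \eqref{e:conj}, some $h\in\GG(K)$ conjugates the finite $p$-group
$\phi(P)\gen{d}$ to $\phi(U)$, for a finite $p$-subgroup $U\le\GG(R)$. By
(a), applied to $P\gen{c}$ and the appropriate subgroup of $U$, there is
$g\in\GG(R)$ such that ${}^g(P\gen{c})\le U$ and $\phi(g)^{-1}h$ centralizes
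$\phi(P\gen{c})$. Replace $U$ by $g^{-1}Ug$ and $h$ by $\phi(g)^{-1}h$. Now
$U\ge P\gen{c}$, and $h$ centralizes $\phi(P\gen{c})$. Since $\phi$ is
injective on $U$, the element $u\in U$ with $\phi(u)={}^hd$ centralizes $P$
and satisfies $u^{p^j}=c$.
\end{proof}

From now on, a bar denotes reduction from $R$ to $k$.

\begin{prop}\label{p:red}
For all objects $P,Q$ of $\calc$, there is a bijection $x\mapsto\bar x$ from
$\Mor_{\calc}(P,Q)$ to $\Mor_{\calc(k)}(\bar P,\bar Q)$, which sends $[g]$
to $[\bar g]$ when $g\in\GG(R)$. These bijections are compatible with
composition, with restriction, with the isomorphisms $c_x$, and with the
actions of $\cala$ and of $\Gal(\Qbar_\ell/\Q_\ell)\le\Gamma$.
\end{prop}

\begin{proof}
We can compute $\Mor_\calc(P,Q)$ over $\Qbar_\ell$. By Lemma
\ref{l:integral}(a), both morphism sets are quotients of
$\{g\in\GG(R)\mid{}^gP=Q\}$. They are the same quotient, since the condition
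in Lemma \ref{l:integral}(b) does not involve $K$. The compatibilities are
clear on representatives.
\end{proof}

\section{The Galois action}\label{s:gal}

Let $\chi\colon\Gamma\to\Z_p^\times$ be the cyclotomic character, and set
$\Gamma_0=\ker(\chi)$. Each $\sigma\in\Gamma_0$ is the identity on $M$.
Hence it fixes all objects of $\calc$ and all morphisms $[m]$ with $m\in M$,
and $c_{\sigma(x)}=c_x$ for every morphism $x$. We will show that
$\sigma(x)=x$. We first look at complex conjugation, for a fixed embedding
$\Qbar\subseteq\C$.

\begin{lemma}\label{l:cc}
Complex conjugation acts on $M$ and on $\calc$ in the same way as $\theta$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the composite of these two involutions of $\GG(\C)$. It
fixes $\NN(\Z)$ and the torsion in $\TT(\C)$, and hence fixes $M$. Also,
$\Theta$ is the involution which defines the compact form of $\GG(\C)$. By
the polar decomposition \cite[VI.3 and VII.2]{Kn}, each $g\in\GG(\C)$ is
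uniquely of the form $u\exp(\xi)$ with $\Theta(u)=u$ and $\Theta(\xi)=-\xi$.
If $P$ and ${}^gP$ lie in $M$, then $\Theta(g)^{-1}g=\exp(2\xi)$ centralizes
$P$. By uniqueness, $P$ fixes $\xi$. So $\exp(2\xi)\in C(P)^0$, and
$[\Theta(g)]_P=[g]_P$.
\end{proof}

For the rest of the section, fix an auxiliary prime $\ell\nmid2p$, and set
$k=\Fbar_\ell$. Reduction is then injective on $M$. Using Proposition
\ref{p:red}, we regard $M$ as a subgroup of the locally finite group
$\GG(k)$, and $\calc$ as a full subcategory of $\calc(k)$.

\begin{lemma}\label{l:pgroup}
For each $n$, the image of $\Gamma_0$ in $\Aut(\calc_n)$ is a $p$-group.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Gamma_0$ and an object $P$. Choose a finite subgroup of
$C(P)\le\GG(k)$ which meets every component. By Lemma \ref{l:basic}(a), a
Sylow $p$-subgroup $D$ of that group also meets every component. Upon
conjugating $PD$ into $M$, we get an object $P'$, isomorphic to $P$ in
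$\calc$, such that $C_M(P')$ maps onto $\pi_0(C(P'))$. So $\sigma$ acts
trivially on $\pi_0(C(P'))$.

If $y$ is a morphism in $\calc$ with source $P'$, then $\sigma(y)=yd$ for
some $d\in\pi_0(C(P'))$. Hence $\sigma^i(y)=yd^i$ for all $i$, and $y$ is
fixed by $\sigma^{p^j}$ for large $j$. Every morphism with source $P$ has
the form $y_2y_1^{-1}$ for two such morphisms $y_1,y_2$.
\end{proof}

The $p$-power torsion is Zariski dense in $\TT(k)$. So for all sufficiently
large $n$,
\begin{equation}\label{e:large}
C\bigl(\{a^{|W|}\mid a\in\TT[p^n]\}\bigr)=\TT(k).
\end{equation}

\begin{lemma}\label{l:norm}
Assume $p$ is odd. Fix a power $r$ of $\ell$ such that $n=v_p(r-1)$ is
positive and satisfies \eqref{e:large}. Let $\call\subseteq\calc_n$ be the
subcategory of morphisms represented by elements of $H=\GG(r)$. If
$\sigma\in\Gamma_0$ and $\sigma(\call)=\call$, then $\sigma$ is the identity
on $\call$.
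\end{lemma}

\begin{proof}
Fix $S\in\Syl_p(M_n)$, and set $A=\TT[p^n]$, an abelian normal subgroup of
$S$. Up to a power of $r$, $|H|=\prod_i(r^{d_i}-1)$, where the $d_i$ are the
$\dim(\TT)$ degrees of $W$, and $\prod_id_i=|W|$ \cite[\S11]{St}. Since
$M_n\le H$ and $v_p(r^d-1)=n+v_p(d)$, we have $S\in\Syl_p(H)$.

Assume $\sigma$ moves some $[g]_P\in\call$ with $g\in H$, and choose one
with $|P|$ maximal. After composing with morphisms $[m]$ for $m\in M_n$, we
can assume $P,{}^gP\le S$. By Alperin's fusion theorem \cite[Theorem
7.2.6]{Go}, $g=g_j\cdots g_1$, where $g_i\in N_H(Q_i)$ for subgroups $Q_i$
such that ${}^{g_{i-1}\cdots g_1}P\le Q_i\le S$ and
$N_S(Q_i)\in\Syl_p(N_H(Q_i))$. One of the $[g_i]_{Q_i}$ must be moved by
$\sigma$. So we can assume that $N_S(P)$ is a Sylow $p$-subgroup of
$N=N_H(P)$, and that
\[ N_0=\{g\in N\mid\sigma[g]_P=[g]_P\} \]
is a proper subgroup of $N$. Note that $N_0\ge N_S(P)$.

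\smallskip\noindent\textbf{Case 1: $A\le P$.}
The $|W|$-th powers of elements of $P$ lie in $\TT(k)$, and have centralizer
$\TT(k)$ by \eqref{e:large}. Hence $N\le\NN(\F_r)=OM_n$, where $O$ is the
group of $p'$-elements of $\TT(\F_r)$. Write $g\in N$ as $tm$, with $t\in O$
and $m\in M_n$. Both $P$ and ${}^mP$ are Sylow in
$OP\cap M_n=(O\cap M_n)P$, so we can choose the factorization so that $m$,
and hence $t$, normalizes $P$. Then $[t,P]\le O\cap P=1$, and $t\in C(P)^0$
by Lemma \ref{l:basic}(a). Thus $[g]=[m]$. So $N_0=N$, a contradiction.

\smallskip\noindent\textbf{Case 2: $A\not\le P$.}
Since $N_{AP}(P)>P$, there is $a\in N_A(P)\smallsetminus P$ with $a^p\in P$.
Set $Q=P\gen{a}$. We claim that $a$ fixes only the trivial coset in $N/N_0$.
If $a$ fixes $gN_0$, then $g^{-1}Qg\le N_0$, and by Sylow's theorem we can
choose the representative $g$ so that $g^{-1}Qg\le N_S(P)$. Then $\sigma$
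fixes $[g^{-1}]_Q$ by the maximality of $|P|$, and so $g\in N_0$, as
claimed. Since $P$ acts trivially on $N/N_0$, all other orbits of $\gen{a}$
have length $p$.

Let $D$ be the kernel of $\Aut_\call(P)\to\Aut(P)$. It is a normal
$p$-subgroup by Lemma \ref{l:basic}(a), and so it lies in the image of
$N_S(P)$. Hence $\sigma$ is the identity on $D$, and $[[D,a],a]=1$ since $A$
is abelian and normal in $S$. As $\sigma$ acts trivially on both $D$ and
$\Aut_\call(P)/D$, the elements
\[ \delta(g)=\sigma[g]\cdot[g]^{-1}\qquad(g\in N) \]
lie in $Z(D)$. Let $V\le Z(D)$ be the subgroup which they generate, written
additively. Then $\delta(hg)=\delta(h)+h\delta(g)$, where $N$ acts by
conjugation. So $V$ is $N$-invariant, $\delta$ is constant on each coset
$gN_0$, and $\delta(ag)=a\delta(g)$.

Set $s=\sum_{gN_0\in N/N_0}\delta(g)$. The trivial coset contributes $0$ to
this sum, and each other $\gen{a}$-orbit contributes
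\[ (1+a+\dots+a^{p-1})\delta(g)\equiv(a-1)^{p-1}\delta(g)=0\pmod{pV}, \]
since $(a-1)^2V=0$ and $p\ge3$. Thus $s\in pV$. For each $h\in N$, the
cocycle identity gives $s=|N/N_0|\,\delta(h)+hs$, and so $\delta(h)\in pV$
since $|N/N_0|$ is prime to $p$. Hence $V=pV$. So $V=0$ and $N_0=N$, again a
contradiction.
\end{proof}

\begin{thm}\label{t:cyclo}
The group $\Gamma_0$ acts trivially on $\calc$.
\end{thm}

\begin{proof}
\textbf{Case 1: $p=2$.}
Fix $n$. For $m\ge2$, let $\zeta_m$ be a primitive $2^m$-th root of unity,
and let $E_m$ be the fixed field of the kernel of
\[ \Gamma\longrightarrow\Aut(\calc_n)\times\Gal(\Q(\zeta_m)/\Q). \]
By Lemma \ref{l:pgroup}, and since $\Gamma/\Gamma_0\cong\Z_2^\times$,
$\Gal(E_m/\Q)$ is a $2$-group. By Proposition \ref{p:red}, the inertia
groups at odd primes act trivially on $\calc_n$, so $E_m$ is unramified at
all odd primes. By Lemma \ref{l:cc}, and since $\theta$ commutes with
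$\Gamma$, complex conjugation is central in $\Gal(E_m/\Q)$.

Hence the real subfield $E_m^+$ is Galois over $\Q$, and its only possible
quadratic subfield is $\Q(\sqrt2)$. A $2$-group with at most one subgroup of
index two is cyclic, so the subfields of $E_m^+$ form a chain. For large
$m$, a comparison of degrees now shows that $E_2^+\subseteq\Q(\zeta_m)^+$.
Thus $E_2=E_2^+(\sqrt{-1})\subseteq\Q(\zeta_m)$, and $\Gamma_0$ acts
trivially on $\calc_n$.

\smallskip\noindent\textbf{Case 2: $p$ is odd.}
Fix a morphism $x$ in $\calc$. Choose $r$ as in Lemma \ref{l:norm}, with
$\F_r$ and $n$ large enough that $x\in\call$. By Proposition \ref{p:red},
the automorphism $F$ of $\calc_n$ induced by $\psi^r$ comes from an element
of $\Gamma$. So it normalizes the image $X$ of $\Gamma_0$ in
$\Aut(\calc_n)$. Replacing $r$ by $r^e$ for $e$ prime to $p$ does not change
$n$, so we can assume that $F$ has $p$-power order. Then $Y=X\gen{F}$ is a
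$p$-group by Lemma \ref{l:pgroup}.

By Lemma \ref{l:lang}(b), $\call$ is the fixed subcategory of $F$. Let
$B\le Y$ be its pointwise stabilizer. Since $F\in B$, $\call$ is also the
fixed subcategory of $B$, and hence is invariant under
$N_Y(B)=N_X(B)\gen{F}$. By Lemma \ref{l:norm}, $N_X(B)\le B$. Thus $B$ is
its own normalizer in the $p$-group $Y$. So $B=Y$, and $\Gamma_0$ fixes $x$.
\end{proof}

\section{Finite groups of Lie type}\label{s:lie}

By Theorem \ref{t:cyclo} and Lemma \ref{l:cc}, the actions of $\cala$ and
$\Gamma$ on $M_n$ and $\calc_n$ combine to give continuous actions of
\[ \Delta=(\cala\times\Z_p^\times)\big/\gen{(\theta,-1)}, \]
where $\cala$ is discrete. We next describe $\calf_p(\tw{\tau}(q))$ in terms
of the element $(\tau,q)\in\Delta$.

\begin{defn}
Fix $\alpha\in\Delta$. An \emph{$\alpha$-pair} $(S,u)$ consists of an object
$S$ of $\calc$ and a morphism $u\colon\alpha(S)\to S$ such that
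$c_u\circ\alpha|_S=\Id_S$. For $P,Q\le S$, let $\alpha_u$ be the permutation
of $\Mor_\calc(P,Q)$ defined by
\[ \alpha_u(x)=u|_{\alpha(Q)}\circ\alpha(x)\circ(u|_{\alpha(P)})^{-1}. \]
Let $\calf(S,u)$ be the set of all isomorphisms $c_x$ between subgroups of
$S$ with $\alpha_u(x)=x$.
\end{defn}

\begin{prop}\label{p:model}
Fix $\tau\in\cala$ of finite order and a prime power $q$ prime to $p$, and
set $\alpha=(\tau,q)$. Then there is an $\alpha$-pair $(S,u)$ with $|S|$
maximal. For any such pair, some isomorphism from $S$ to a Sylow
$p$-subgroup of $\tw{\tau}(q)$ carries $\calf(S,u)$ onto the set of
isomorphisms between its subgroups induced by conjugation in $\tw{\tau}(q)$.
\end{prop}

\begin{proof}
We apply Proposition \ref{p:red} with $\ell$ the prime which divides $q$.
Set $F=\tau\psi^q$, a Steinberg endomorphism of $\GG(k)$. An element of
$\Gal(\Qbar_\ell/\Q_\ell)$ which induces the $q$-th power map on $k$ has
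cyclotomic character $q$. So reduction carries the action of $\alpha$ on $M$
and $\calc$ to that of $F$.

Let $(S,u)$ be any $\alpha$-pair, and write $\bar u=[g]$. Then $\bar S$ lies
in the fixed subgroup $H$ of $c_gF$, and $H\cong\tw{\tau}(q)$ by Lemma
\ref{l:lang}(a). Reduction carries $\alpha_u$ to the action of $c_gF$. So by
Lemma \ref{l:lang}(b), it carries $\calf(S,u)$ onto the set of isomorphisms
between subgroups of $\bar S$ induced by $H$.

It remains to find a pair for which $|S|$ is the order of a Sylow
$p$-subgroup $U\le\tw{\tau}(q)$. By \eqref{e:conj}, ${}^hU=\bar S$ for some
$h\in\GG(k)$ and some object $S$ of $\calc$. Set $g=hF(h)^{-1}$. Then $c_gF$
is the identity on $\bar S$, so the morphism $u\colon\alpha(S)\to S$ with
$\bar u=[g]$ makes $(S,u)$ an $\alpha$-pair.
\end{proof}

\begin{prop}\label{p:main}
Fix $\tau,\tau'\in\cala$ of finite order, and prime powers $q,q'$ prime to
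$p$. If $\alpha=(\tau,q)$ and $\beta=(\tau',q')$ generate the same closed
subgroup of $\Delta$, then
$\calf_p(\tw{\tau}(q))\simeq\calf_p(\tw{\tau'}(q'))$.
\end{prop}

\begin{proof}
Let $(S,u)$ be an $\alpha$-pair, with $S\le M_n$, and let $e$ be the number
of morphisms in $\calc_n$. The images of $\alpha$ and $\beta$ generate the
same subgroup of the finite group $\Aut(M_n)\times\Aut(\calc_n)$. So $\beta$
acts on $M_n$ and $\calc_n$ as $\alpha^m$, for some $m\ge1$ which we can
choose prime to $e!$. Set
\[ v=u\circ\alpha(u)\circ\dots\circ\alpha^{m-1}(u)\colon
\beta(S)\longrightarrow S. \]
Then $c_v\circ\beta|_S=(c_u\circ\alpha|_S)^m=\Id_S$, so $(S,v)$ is a
$\beta$-pair. Also, $\beta_v=(\alpha_u)^m$ has the same fixed points as
$\alpha_u$, and hence $\calf(S,v)=\calf(S,u)$. By symmetry, the same groups
$S$ occur in $\alpha$-pairs as in $\beta$-pairs. Now take $|S|$ maximal and
apply Proposition \ref{p:model}.
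\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
By Lemma \ref{l:lang}(a), the isomorphism type of $\tw{\tau}(q)$ is
unchanged when $\tau$ is multiplied by an inner automorphism of
$\GG(\Fbar_q)$. It is also unchanged when $\tau$ is conjugated in
$\Aut(\GG)$. Recall that an automorphism which acts on $\TT$ as an element
of $W$ is inner over any algebraically closed field.

\smallskip\noindent\textbf{(a,b)}
Set $\tau=1$ in case (a). Since $q$ and $q'$ are topological generators of
the same procyclic group, $q'=q^m$ for some $m\in\widehat{\Z}^\times$. So
$(\tau,q)$ and $(\tau,q)^m=(\tau^m,q')$ generate the same closed subgroup of
$\Delta$, and $\calf_p(\tw{\tau}(q))\simeq\calf_p(\tw{\tau^m}(q'))$ by
Proposition \ref{p:main}. Finally, $\tau^m$ is conjugate to $\tau$. (For the
types listed, either $\tau^m=\tau$, or they are the two elements of order
three in the group $\Sigma_3$ of graph automorphisms of $D_4$.)

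\smallskip\noindent\textbf{(c)}
Here, $q$ and $q'$ generate the same closed subgroup of
$\Z_p^\times/\{\pm1\}$, so $q'=\pm q^m$ for some $m\in\widehat{\Z}^\times$.
Thus $(\tau,q)^m$ is equal to $(\tau^m,q')$ or to $(\theta\tau^m,q')$ in
$\Delta$. Since $\theta$ is inner by assumption, we conclude as before.

\smallskip\noindent\textbf{(d)}
In these cases, $\tau\theta$ acts on $\TT$ as the longest element of $W$,
and so $\tw{\tau}(q)\cong\tw{\theta}(q)$. Since $(\theta,q)=(1,-q)$ and
$(1,q')$ generate the same closed subgroup of $\Delta$, Proposition
\ref{p:main} gives $\calf_p(\tw{\theta}(q))\simeq\calf_p(\GG(q'))$.
\end{proof}

\end{document}
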